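# Exact wavefunction localization on stable and unstable orbit planes of a 3-dimensional fission cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet eigenfunctions of the axially symmetric cavity that models a fissioning nucleus. The drift of every level under a suitable deformation is shown to be comparable, from above and below, to the spread of its wavefunction around a plane of periodic orbits. For almost every shape, the EBK states of a stable plane are individual eigenfunctions to all orders, and they exhaust the states of bounded drift. At the neck, where the linearized EBK rule does not apply, we obtain exact eigenfunctions whose entire probability collapses onto one hyperbolic closed orbit. Nothing is assumed about the dynamics in the rest of phase space.

---

Brack, Sieber and Reimann [1] examined the levels of a hard-walled cavity shaped like an actinide nucleus near its outer fission barrier. In the $(c,h,\alpha)$ parametrization of Ref. [2], with $B>0$, the wall is $\rho^2=c^2Q(z/c)$, where

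$$
Q(x)=(1-x^2)(A+\alpha x+Bx^2),\qquad B=2h+\tfrac12(c-1),\qquad A=c^{-3}-\tfrac15B. \tag{1}
$$

The shortest periodic orbits lie in the planes where the radius is stationary [3]. In line with Ref. [4], the authors of Ref. [1] found numerically that the "diabatic" levels, which fall fastest with the asymmetry $\alpha$, have wavefunctions peaked in these planes. They reproduced these levels by an EBK quantization of the linearized motion about a stable plane. They also noticed states on an unstable plane, which that method does not cover. Level velocities have been used as indicators of localization in chaotic systems as well [5].

An EBK state is a quasimode [6]. It guarantees a nearby eigenvalue, but it need not resemble any eigenfunction [7]. Hassell [8] showed that varying a parameter can partly close this gap. With his method, Colin de Verdière [9] obtained eigenfunctions concentrating on a stable geodesic, for almost every conformal deformation that is flat on the geodesic. He left open whether they are close to the quasimodes. Gomes and Hassell [10] obtained positive mass on KAM tori. Li and Zworski [11] obtained full concentration on the neutral bouncing-ball orbits of stretched stadia, again without identifying individual eigenfunctions. Full concentration on a hyperbolic orbit is known for integrable systems [12], and half of the mass can sit on such an orbit for quantized cat maps [13].

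Here we prove three theorems within the family (1). The first makes the link between sensitivity and localization an inequality valid for every level. The second identifies individual eigenfunctions with the EBK states, which settles the analogue of the question in Ref. [9] for these cavities. The third gives eigenfunctions that concentrate completely on an unstable orbit. We know of no earlier example of this in a billiard that is not assumed to be integrable.

Consider cavities $\Omega_t=\{\rho^2<P_t(z),\ z_-<z<z_+\}$. The profile $P$ is real analytic in $(t,z)$ and positive between its simple zeros $z_\pm(t)$. We follow one orbit plane, place it at $z=0$, and use its radius $R_1$ as the unit of length. Thus $P(0)=1$ and $P'(0)=0$, and $\kappa=-P''(0)/2$ is the ratio $R_1/R_2$ of the curvature radii. We write $r=\sqrt P$.

The Hamiltonian is $H=-\Delta$ on $\mathcal D=W^{2,2}\cap W_0^{1,2}$, with eigenvalues $K^2$, where $K=kR_1$. A state has angular momentum $\ell\ge0$ if it is proportional to $e^{i\ell\varphi}$. Dots denote $t$-derivatives. Our standing assumption is that the rescaled cavity swells everywhere except at the plane:

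$$
w(z):=\dot P(z)\ge c_0z^2\quad\text{on }[z_-,z_+],\qquad c_0>0. \tag{2}
$$

Since $w(0)=w'(0)=0$, we also have $w\le Cz^2$ and $\dot\kappa<0$. We verify (2) in three cases.

*(i) Elongation of symmetric shapes.* Take $\alpha=0$, fixed $h$, $A>0$, the central plane, and $t=c$. Then $P=(1-Az^2)(1+Bz^2)$ and $\kappa=A-B$. As $\dot A<0<\dot B$, we have $w\ge|\dot A|z^2$, on both sides of the neck formation.

*(ii) The asymmetric shapes of Ref. [1].* Take $c=1.53$, $h=0$, $0.08\le\alpha\le0.2$ and $t=-\alpha$. Here $A=0.2262\ldots$ and $B=0.265$. On $[0.4,1/\sqrt3]$ the derivative $Q'$ changes sign and $-2<Q''<0$. So there is one orbit plane $x_0$ in this interval, and it has $0<\kappa<1$.

Put $\Lambda=2(A/x_0+\alpha+Bx_0)$ and $x_*=x_0-\Lambda(1-3x_0^2)/|Q''(x_0)|$. Differentiating the rescaled profile gives

$$
\Lambda Q(x_0)\,w=2Q-(x-x_*)Q'-\Lambda(x-x^3)=(x-x_0)^2(2Bx^2+g_1x+g_0). \tag{3}
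$$

The cubic terms give $g_1=\alpha+\Lambda+4B(x_0-x_*)>2(\sqrt3A+B/\sqrt3)>4B$. Hence the last factor in (3) increases on $[-1,1]$. At $x=-1$ it has the sign of $1+x_*$, so it is positive if

$$
2(A+\alpha x_0+Bx_0^2)(1-3x_0^2)<x_0(1+x_0)|Q''(x_0)|.
$$

As functions of $x_0\in[0.4,1/\sqrt3]$, the left side decreases and the right side increases. At $0.4$ the left side is below $0.28+0.42\alpha$ and the right side is above $0.24+1.34\alpha$. This proves (2).

*(iii) The full family.* At any plane with $\kappa\ne0$, the rescaled profile is $1+a_2z^2+a_3z^3+a_4z^4$. Its two zeros $z_\pm$ determine the affine map back to the form (1), and $\partial(A,B)/\partial(c,h)=-6c^{-4}\ne0$. So $(a_2,a_3,a_4)$ are local analytic coordinates on the space of $(c,h,\alpha)$. The choice $t=a_2$ gives $w=z^2$.

We now relate the motion of the levels to the wavefunctions. For $v\in\mathcal D$, define

$$
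d\beta_v=\frac{|\partial_nv|^2\,dS}{\sqrt{4P+P'^2}},\qquad S(v)=\int_{\partial\Omega}w\,d\beta_v,\qquad \mathcal N(v)=K\|zv\|^2+K^{-1}\|\partial_zv\|^2. \tag{4}
$$

For normalized $v$ the uncertainty relation gives $\mathcal N\ge1$. One may think of $\mathcal N$ as the number of oscillator quanta across the plane.

For a real vector field $X$, put $\mathcal X=X\cdot\nabla+\frac12\operatorname{div}X$. Integration by parts gives Rellich's identity [14], valid for every real $E$:

$$
\int_{\partial\Omega}(X\cdot n)|\partial_nv|^2=2\operatorname{Re}\int\partial_iX_j\,\partial_i\bar v\,\partial_jv-\frac12\int(\Delta\operatorname{div}X)|v|^2-2\operatorname{Re}\langle(H-E)v,\mathcal Xv\rangle. \tag{5}
$$

Map a fixed cavity onto $\Omega_t$ by an affine change of $z$ and a $z$-dependent rescaling of $\rho$. The transported operators form a self-adjoint analytic family with fixed domain and compact resolvent. By Kato's theorem [15], the eigenvalues and an orthonormal eigenbasis can be chosen analytic in $t$.

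If $X$ is the velocity field of these maps, the first two terms on the right of (5) equal $-\langle v,\dot Hv\rangle$. This gives Hadamard's formula in the form

$$
\langle v,\dot Hv\rangle=-S(v)-2\operatorname{Re}\langle(H-E)v,\mathcal Xv\rangle. \tag{6}
$$

Along an eigenvalue branch, $-\dot K=S(u)/2K$. We call $S(u)/2K$ the *drift* of the normalized eigenfunction $u$.

**Theorem 1.** *There is a constant $C$, locally uniform in $t$, such that every normalized eigenfunction satisfies*

$$
C^{-1}\mathcal N(u)\le S(u)/2K\le C\,\mathcal N(u). \tag{7}
$$

*Proof.* By (2), $S(u)$ is comparable to $I=\int z^2d\beta_u$. Apply (5) with $X=z\partial_z$ and with $X=z^2\rho\,\partial_\rho$, and use $\|z\nabla u\|^2=K^2\|zu\|^2+1$. The results are

$$
-\int zP'\,d\beta_u=2\|\partial_zu\|^2, \tag{8}
$$

$$
\int z^2P\,d\beta_u=K^2\|zu\|^2-\|z\partial_zu\|^2+2\operatorname{Re}\langle\partial_zu,z\rho\,\partial_\rho u\rangle. \tag{9}
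$$

Poincaré's inequality gives $1\le C\|\partial_zu\|^2$. The last two terms of (9) are therefore bounded in modulus by $\frac12K^2\|zu\|^2+C\|\partial_zu\|^2$.

Since $|zP'|\le Cz^2$, Eq. (8) gives $\|\partial_zu\|^2\le CI$. Then (9) gives $K^2\|zu\|^2\le CI$.

Conversely, $-zP'$ is positive near the two tips, and $P$ is bounded below elsewhere. Hence $z^2\le C_1z^2P-C_2zP'$ for suitable $C_1,C_2>0$. Equations (8) and (9) then give $I\le CK\mathcal N(u)$. ∎

In case (ii) this says that $d\ln k/d\alpha+d\ln R_1/d\alpha$ is positive and comparable to $\mathcal N/K$. No level falls faster than $1/R_1$. A sequence of levels approaches that rate if and only if $\langle z^2\rangle$ and $\langle p_z^2\rangle/K^2$ both tend to zero.

To find such levels, we show that an accurate quasimode passes its drift on to all nearby eigenfunctions. The averaging over $t$ follows Refs. [8,9,11]. We combine it with second-order perturbation theory, so that the quasimode may depend on $t$ in any way.

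**Lemma 2.** *There is a null set $\mathcal Z$ such that the following holds for $t\notin\mathcal Z$. Let $v\in\mathcal D$ be normalized, with $\|(H-K^2)v\|\le K^{-40}$. Let $\Pi$ be the spectral projection onto $|E-K^2|\le K^{-32}$. Then, as $K\to\infty$,*

$$
S(u)=S(v)+o(1)
$$

*uniformly for all normalized $u$ in the range of $\Pi$.*

*Proof.* Work on a compact $t$-interval, and order the eigenvalues as $E_1\le E_2\le\cdots$. Weyl's law gives $E_n\asymp n^{2/3}$. Elliptic regularity gives $|\dot E_i|+|\ddot H_{ii}|\le CE_i$, where subscripts denote matrix elements in the eigenbasis. Each $E_i$ is piecewise analytic.

The crossings of distinct branches form a countable set, which we include in $\mathcal Z$. Away from it, $\dot H_{il}=0$ whenever $i\ne l$ and $E_i=E_l$, and

$$
\ddot E_i=\ddot H_{ii}+2\sum_{l:\,E_l\ne E_i}\frac{|\dot H_{il}|^2}{E_i-E_l}.
$$

The sum $\Sigma_n=E_1+\dots+E_n$ is locally a minimum of finitely many analytic functions, so $\dot\Sigma_n$ can only jump downwards. Reading $0/0$ as $0$, we get, in the sense of measures,

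$$
\ddot\Sigma_n\le Cn^2-2\sum_{i\le n<l}\frac{|\dot H_{il}|^2}{E_l-E_i}. \tag{10}
$$

Since $|\dot\Sigma_n|\le Cn^2$, the total variation of $\dot\Sigma_n$ is at most $Cn^2$. The same bound follows for $\dot E_n$.

Let $i<l\le n$ and $f=E_l-E_i$. Integrating (10) for $\Sigma_i$ gives $\int_{f<\eta}|\dot H_{il}|^2dt\le C\eta n^2$. Integration by parts gives

$$
\int_{f<\eta}\dot f^2\,dt=\int\dot f\,d\min(f,\eta)\le\eta\,(2\sup|\dot f|+\operatorname{Var}\dot f)\le C\eta n^2.
$$

Let $G_n(t)$ be the sum of $|\dot H_{il}|^2+(\dot E_l-\dot E_i)^2$ over all $i<l\le n$ with $E_l-E_i<n^{-10}$. Then $\int G_n\,dt\le Cn^{-6}$. Hence $G_n(t)\to0$ outside a null set, which we add to $\mathcal Z$.

Choose $n\asymp K^3$ large enough to include the spectral window. The window is narrower than $n^{-10}$. So on the range of $\Pi$, the operator $\Pi\dot H\Pi$ differs from a scalar by at most $(2G_n)^{1/2}$. By (6), $S$ is constant up to $o(1)$ on the unit sphere of this range.

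Finally, $\|v-\Pi v\|\le K^{-8}$ and $\|H(v-\Pi v)\|\le2K^{-6}$. The trace theorem gives $S(v)=S(\Pi v/\|\Pi v\|)+O(K^{-4})$. ∎

The set $\mathcal Z$ is defined by measurable conditions. In case (iii), Fubini's theorem therefore turns "almost every $t$" into "almost every $(c,h,\alpha)$".

Consider next a stable plane, $0<\kappa<1$. Put

$$
s=\sqrt{1-\ell^2/K^2},\qquad \theta=sK-\ell\arccos(\ell/K)-\pi/4,\qquad \gamma=\arcsin(s\sqrt\kappa).
$$

The EBK rule of Ref. [1] defines $K_{\ell nm}$ by

$$
\theta-(n-\tfrac12)\gamma=\pi(m-\tfrac12),\qquad n,m\ge1. \tag{11}
$$

A sequence has *type* $\nu\in[0,1)$ if $K\to\infty$ and $\ell/K\to\nu$. The diameters, triangles and squares correspond to $\nu=0$, $1/2$ and $1/\sqrt2$. We call $t$ *nonresonant* for $\nu$ if $\arcsin\sqrt{\kappa(1-\nu^2)}$ is an irrational multiple of $\pi$. Since $\dot\kappa<0$, this excludes only countably many $t$.

**Theorem 3.** *Let $t$ be nonresonant for $\nu$.*

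*(a) Every sequence of eigenfunctions of type $\nu$ with bounded drift has a subsequence along which $K-K_{\ell nm}\to0$, for one fixed $n$ and suitable $m$.*

*(b) Suppose also that $t\notin\mathcal Z$. Fix $n$ and a sequence $(\ell,m)$ for which $K_{\ell nm}$ has type $\nu$. For all large $m$ there is a normalized eigenfunction $u$ of angular momentum $\ell$ with*

$$
K=K_{\ell nm}+O(K^{-1}),\qquad \dot K=\frac{(n-\frac12)\,\dot\kappa}{2\sqrt\kappa\cos\gamma}+o(1). \tag{12}
$$

*For every $N$, it differs in norm by $O(K^{-N})$ from the normalized beam (13) below, taken to sufficiently high order. Up to phases and finitely many terms, this is the only sequence of normalized eigenfunctions with these $\ell$, bounded drift and $K-K_{\ell nm}\to0$.*

*Proof.* We first construct the beams. Let $\varepsilon=K^{-1/2}$, $y=\sqrt K\,z$ and $D=-i\partial_y$. For a Schwartz function $f$ and a bounded complex shift $\delta$, put

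$$
v_f=\frac{K^{3/4}e^{i\ell\varphi}}{\sqrt{2\pi}}\int J_\ell(q\rho)\,e^{ipy}\hat f(p)\,\chi(pK^{-1/4})\,dp,\qquad q=\sqrt{(K+\delta)^2-Kp^2}. \tag{13}
$$

Here $\chi$ is a cutoff equal to 1 near 0. The function $v_f$ solves the Helmholtz equation with wave number $K+\delta$ exactly. Integration by parts in $p$ shows that it is $O(K^{-\infty})$, with all derivatives, on $|y|\ge K^\eta$, for any $\eta>0$.

Apply stationary phase to Bessel's integral $\frac1{2\pi}\int_{-\pi}^{\pi}e^{i(K\sin\tau-\ell\tau)}e^{i\xi\sin\tau}d\tau$. This gives

$$
J_\ell(K+\xi)=\sum_\pm\frac{e^{\pm i(\theta+s\xi)}}{\sqrt{2\pi Ks}}\Big[1+\sum_{0<j<N}K^{-j}b_j^\pm(\xi)\Big]+O\big(K^{-N}(1+|\xi|)^{C_N}\big), \tag{14}
$$

with polynomials $b_j^\pm$. The expansion is uniform for $s$ bounded below and $\operatorname{Im}\xi$ bounded, and it may be differentiated in $\xi$.

On the wall,

$$
\xi=qr(z)-K=\delta-\tfrac12(p^2+\kappa y^2)+\tfrac16\varepsilon r'''(0)y^3+\cdots,
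$$

and all higher coefficients are polynomials. Take $\delta=\sum_{j\ge1}\varepsilon^j\delta_j$. The wall value of $v_f$ then has the expansion $K^{1/4}(2\pi s)^{-1/2}e^{i\ell\varphi}\sum_j\varepsilon^jT_jf$. The remainder of the sum after $N$ terms is $O(\varepsilon^NK^{C_N\eta})$ on $|y|\le K^\eta$. The leading operator is

$$
T_0=e^{i\theta}V_-+e^{-i\theta}V_+=e^{-i\theta}V_+(1+e^{2i\theta}M),\qquad V_\pm=e^{\pm is\kappa y^2/2}e^{\pm isD^2/2},
$$

where

$$
M=e^{-isD^2/2}e^{-is\kappa y^2}e^{-isD^2/2}=e^{-i\gamma(D^2/\omega+\omega y^2)},\qquad \omega=\sqrt\kappa/\cos\gamma. \tag{15}
$$

The two expressions in (15) are metaplectic operators with the same $2\times2$ matrix. Continuity from $s=0$ fixes their relative sign. Hence $M\Psi_n=e^{-i(2n-1)\gamma}\Psi_n$, where $\Psi_1,\Psi_2,\dots$ are the normalized Hermite functions of frequency $\omega$. The condition $T_0\Psi_n=0$ is exactly the rule (11).

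Take $K=K_{\ell nm}$ and $f=\Psi_n+\sum_{j\ge1}\varepsilon^jf_j$. Each $T_j$ is obtained from the two terms of $T_0$ by inserting polynomials in $y$ and $D$. So $V_+^{-1}T_j$ preserves finite Hermite sums. The wall value vanishes at order $\varepsilon^j$ if

$$
(1+e^{2i\theta}M)f_j-2is\delta_j\Psi_n
$$

equals a finite Hermite sum that is determined by the lower orders. On $\Psi_{n'}$, the operator $1+e^{2i\theta}M$ acts as $1-e^{-2i(n'-n)\gamma}$. For each fixed $n'\ne n$, nonresonance keeps this away from zero. All orders can thus be solved with bounded coefficients, and parity gives $\delta_1=0$.

Truncation at high order makes the wall value smaller than any prescribed power of $K^{-1}$. Each derivative of $v_f$ costs at most a factor $CK$, so interpolation gives the same smallness in $C^2$. Subtracting an equally small extension of the wall value, with the same $\ell$, produces $v\in\mathcal D$ with $\|(H-(K+\delta)^2)v\|=O(K^{-N})$.

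Differentiating (14) gives, on $|y|\le K^\eta$,

$$
\partial_nv=K^{5/4}e^{i\ell\varphi}\big(c_1V_+\Psi_n+O(K^{-1/2+C\eta})\big),\qquad |c_1|\asymp1.
$$

The trace theorem now gives $\|v\|\ge c/K$. By self-adjointness, $\operatorname{Im}\delta$ is negligible and can be dropped. Equation (5) with the dilation field then gives $\|v\|^2=\pi|c_1|^2+o(1)$. Since $w=-\dot\kappa z^2+O(z^3)$, the normalized beam satisfies

$$
\frac{S(v)}{K}=-\dot\kappa\|yV_+\Psi_n\|^2+o(1),\qquad \|yV_+\Psi_n\|^2=(n-\tfrac12)(\omega^{-1}+s^2\omega)=\frac{n-\frac12}{\sqrt\kappa\cos\gamma}. \tag{16}
$$

We turn to (a). Let $u=e^{i\ell\varphi}U$ be normalized eigenfunctions of bounded drift. By Theorem 1, $\mathcal N(u)$ is bounded. Choose $\rho_1\in(\nu,1)$ and a cutoff $\zeta(z)$ that equals 1 near 0 and is supported where $\rho_1\le r\le1$. Define the rescaled boundary function

$$
\psi(y)=K^{-5/4}\,\zeta\,r\sqrt{1+r'^2}\,\partial_nU.
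$$

Equation (5), with $X=n$ on the wall, bounds $\|\psi\|$. The drift bounds $\|y\psi\|$. Pass to a subsequence along which $\psi$ converges weakly to $\psi_\infty$ and $\theta$ converges modulo $2\pi$.

For $\delta=0$, Green's formula gives $\int_{\partial\Omega}\bar v_f\,\partial_nu=0$. In the limit, $\langle T_0f,\psi_\infty\rangle=0$ for all $f$. Since $M$ is unitary,

$$
V_+^{-1}\psi_\infty\in\ker(1+e^{2i\theta}M). \tag{17}
$$

By nonresonance, this kernel has dimension at most one. It is nontrivial only if (11) holds in the limit for some $n$. The left side of (11) has $K$-derivative $s+O(1/K)$, so (a) follows once we know that $\psi_\infty\ne0$.

We prove slightly more. Suppose that $u\in\mathcal D$ is normalized and of type $\nu$, that $\|(H-K^2)u\|=o(K)$, and that $\mathcal N(u)$, $\|\psi\|$ and $\|y\psi\|$ are bounded. We claim that $\psi$ cannot tend weakly to zero.

The bound on $\mathcal N$ gives $\|\zeta u\|\to1$ and $\|(H-K^2)\zeta u\|=o(K)$. Extend $U$ by zero. With $q=K+\sigma>0$, put

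$$
F(\sigma,p)=K^{3/4}\iint\zeta U\,J_\ell(q\rho)e^{-ipy}\rho\,d\rho\,dz,\qquad d\mu=(q/K)\,d\sigma\,dp.
$$

Plancherel's theorem gives $\int|F|^2d\mu\to1$ and $\int p^2|F|^2d\mu\le C$. Green's formula gives

$$
(2\sigma+\sigma^2/K+p^2)F=b+e,\qquad b=\sqrt K\int\psi(y)J_\ell(qr)e^{-ipy}dy, \tag{18}
$$

where $e\to0$ in $L^2(\mu)$. Fix a large $L$ and split the $(\sigma,p)$ plane into three regions.

1. The region $|p|>L$ carries mass $O(L^{-2})$.

2. On $|p|\le L$, $|\sigma|\ge2L^2$, the factor in (18) is at least $|\sigma|/2$ in modulus. Moreover $\int|b|^2dp\le CK\sup_{\rho_1\le r\le1}J_\ell(qr)^2$. Fix $\eta'>0$ with $(1-\eta')\rho_1>\nu$. For $q\ge(1-\eta')K$, Eq. (14) bounds the supremum by $C/q$, so these $q$ contribute $O(L^{-2})+o(1)$. For smaller $q$ we use $|J_\ell(x)|\le Cx^{-1/3}$, which follows uniformly in $\ell$ from van der Corput's lemma. These $q$ contribute $O(K^{-2/3})+o(1)$.

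3. On the remaining box, $F$ is bounded. This follows from Cauchy–Schwarz, the bound on $\|yu\|$, and
$$
2\int_0^1J_\ell(q\rho)^2\rho\,d\rho=J_\ell'(q)^2+(1-\ell^2/q^2)J_\ell(q)^2=O(1/K).
$$
The function $\sqrt KJ_\ell(qr)$ is bounded on the support of $\zeta$ and converges locally uniformly in $y$. If $\psi$ tends weakly to zero, then $b\to0$ boundedly and pointwise. By (18), $F\to0$ in $L^2$ outside any neighbourhood of the parabola $2\sigma+p^2=0$. Being bounded, $F$ tends to zero in $L^2$ on the whole box.

The total mass would thus be $O(L^{-2})+o(1)$, a contradiction. This proves the claim and (a).

The claim also gives uniqueness. Suppose that two sequences of mutually orthogonal eigenfunctions have the same $\ell$, bounded drift, and wave numbers whose difference tends to zero. By (17), their limits $\psi_\infty$ are proportional. A fixed normalized combination of the two sequences then has $\psi$ tending weakly to zero, which contradicts the claim.

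To prove (b), apply Lemma 2 to the beam $v$, at its wave number $K+\delta$. By (16), every eigenfunction in the spectral window has bounded drift. By uniqueness, the window contains only one eigenfunction $u$ of angular momentum $\ell$. Hence $\Pi v$ is a multiple of $u$, and $\|v-\Pi v\|=O(K^{32-N})$. Uniqueness also shows that $u$ does not depend on $N$. Equation (12) follows from $\delta_1=0$, Eq. (16) and Lemma 2. ∎

We finally come to the neck, $\kappa<0$. The circle $z=0$, $\rho=1$ is a closed geodesic of the wall along which the Gaussian curvature is negative. It is therefore hyperbolic. As a gliding orbit of the billiard, it is the limit of the unstable polygons in the neck plane.

Let $[z_a,z_b]$ be the component of $\{P\ge1\}$ that contains 0. We assume that $P>1$ in its interior except at 0, that $P'\ne0$ at its ends, and that

$$
2P''(P-1)-P'^2<4\quad\text{on }[z_a,z_b]. \tag{19}
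$$

These conditions hold for every symmetric necked shape, that is, in case (i) with $B>A>0$. Indeed, the left side of (19) vanishes at 0 and has derivative $-48ABz(P-1)$, so it is nonpositive. For $h=0$ this covers $1.5\le c\le2$. The conditions are open, so they also hold for nearby asymmetric shapes.

**Theorem 4.** *Under these conditions, let $t\notin\mathcal Z$. For every sufficiently large $\ell$ there is a normalized eigenfunction $u$ of angular momentum $\ell$ with*

$$
K=\ell+2^{-1/3}\mathrm a\,\ell^{1/3}+O(1),\qquad \int\big(z^2+(\rho-1)^2\big)|u|^2+\frac{\|\partial_zu\|^2}{K^2}\le\frac C{\log\ell}. \tag{20}
$$

*Here $-\mathrm a$ is the first zero of the Airy function. In particular, $|u|^2$ converges weakly to the uniform probability measure on the unstable circle.*

*Proof.* We build a whispering-gallery quasimode [16] by the standard adiabatic expansion [17]. We use the Weyl calculus [18], and write $\#$ for the composition of symbols.

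From now on, $\varepsilon=(\ell^2-\frac14)^{-1/6}$, $y$ is arc length along the meridian measured from the neck, and $p$ is its momentum. The distance from the wall is $\varepsilon^2x$, and Planck's constant for $(y,p)$ is $\varepsilon^3$.

Factor out $e^{i\ell\varphi}$ and the square root of the volume element. Taylor expansion in the distance from the wall gives $\varepsilon^6H$ the symbol

$$
\mathfrak h\sim e_0+\varepsilon^2\mathcal A+\sum_{j\ge3}\varepsilon^j\mathfrak h_j,\qquad e_0=p^2+r^{-2},\qquad \mathcal A=-\partial_x^2+gx. \tag{21}
$$

The $\mathfrak h_j$ are polynomials in $x$ and $p$. The coefficient $g$ is $2\varkappa p^2+2n_\rho/r^3$, where $\varkappa$ is the curvature of the meridian and $n_\rho$ is the radial component of the normal.

Over $[z_a,z_b]$, the level set $e_0=1$ is a figure eight $\Gamma$ with a nondegenerate saddle at the origin. On $\Gamma$,

$$
g=\tfrac12n_\rho^3r^{-3}\big[4+P'^2-2P''(P-1)\big]>0.
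$$

Near $\Gamma$, the Dirichlet operator $\mathcal A$ on $x>0$ therefore has the simple lowest eigenvalue $e_2=\mathrm a g^{2/3}$. Its normalized eigenfunction $\Phi_0(y,p;x)$ is a shifted Airy function.

We solve $\mathfrak h\#\Phi=\Phi\#e$ in formal series $\Phi=\sum_j\varepsilon^j\Phi_j$ and $e=e_0+\sum_{j\ge2}\varepsilon^je_j$. Because $e_0\#\Phi-\Phi\#e_0=O(\varepsilon^3)$, the order $\varepsilon^{j+2}$ prescribes

$$
(\mathcal A-e_2)\Phi_j-e_{j+2}\Phi_0
$$

in terms of lower orders. Projection on $\Phi_0$ determines $e_{j+2}$, and the reduced resolvent of $\mathcal A$ determines $\Phi_j$. The scaling $x\mapsto g^{1/3}x$ reduces $\mathcal A$ to a multiple of a fixed Airy operator. Hence each $\Phi_j$ is smooth, vanishes at $x=0$, and decreases rapidly in $x$ with all its derivatives.

The scalar symbol $\Phi^*\#\Phi$ is real and equals $1+O(\varepsilon)$. Composing $\Phi$ on the right with its formal inverse square root, we arrange that $\Phi^*\#\Phi=1$. Then $e=\Phi^*\#\mathfrak h\#\Phi$ is real, and $e_0$ and $e_2$ are unchanged.

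Truncate both series at high order. Take a cutoff $\chi$ that equals 1 near $\Gamma$ and is supported in a small neighbourhood of it. Beyond this neighbourhood, modify $r^{-2}$ so that it stays above 1 and is eventually a constant greater than 1. Put

$$
\mathcal E=\operatorname{Op}\big(e_0+\chi(e-e_0)\big).
$$

This operator is self-adjoint and has discrete spectrum near 1. Since $g=2$ at the saddle, a coherent state there shows that $\mathcal E$ has an eigenvalue

$$
\lambda=1+2^{2/3}\mathrm a\,\varepsilon^2+O(\varepsilon^3).
$$

By ellipticity, the corresponding normalized eigenfunction $f$ is microlocally $O(\varepsilon^\infty)$ outside any neighbourhood of $\Gamma$.

Cut $\operatorname{Op}(\chi\Phi)f$ off to a fixed collar of the wall. The cutoff and the Taylor remainders in (21) are controlled by the rapid decay in $x$. We obtain a normalized $v\in\mathcal D$ with $\|(\varepsilon^6H-\lambda)v\|=O(\varepsilon^N)$, for any prescribed $N$. Its normal derivative is of size $\varepsilon^{-3}$, and $w\le Cy^2$, so

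$$
S(v)\le C\varepsilon^{-6}\big(\langle f,\operatorname{Op}(b)f\rangle+\varepsilon\big),\qquad b=\big|y\chi\,\partial_x\Phi_0|_{x=0}\big|^2. \tag{22}
$$

It remains to show that $f$ concentrates at the saddle, as in the one-dimensional problem of Ref. [12]. Let $b^\tau$ be $b$ transported along the flow of $e_0$. For a small $\eta>0$, put $T=\eta\log(1/\varepsilon)$ and

$$
\bar b=\frac1T\int_0^Tb^\tau d\tau,\qquad G=\int_0^T(1-\tau/T)\,b^\tau d\tau.
$$

Then $\{e_0,G\}=\bar b-b$. Both symbols are supported in a fixed compact set, and their derivatives up to any fixed order are $O(\varepsilon^{-C\eta})$. The identity $\langle f,[\mathcal E,\operatorname{Op}(G)]f\rangle=0$ gives

$$
\langle f,\operatorname{Op}(b-\bar b)f\rangle=O(\varepsilon^{2-C\eta}).
$$

Every orbit on $\Gamma$ tends exponentially to the saddle in both time directions, and $b$ vanishes there. Hence $\bar b\le C/T$ on $\Gamma$. By the Morse lemma, the distance to $\Gamma$ is at most $C|e_0-1|^{1/2}$ on the support of $\bar b$. Thus

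$$
\bar b\le C/T+C\varepsilon^{-C\eta}\min(1,|e_0-1|^{1/2}).
$$

Let $\mu$ be the Husimi probability measure of $f$. We have $\langle f,\operatorname{Op}(\bar b)f\rangle=\int\bar b\,d\mu+O(\varepsilon^{3-C\eta})$. Since $\|(\operatorname{Op}(e_0)-1)f\|=O(\varepsilon^2)$, we also have $\int\min(1,(e_0-1)^2)\,d\mu=O(\varepsilon^3)$. Hölder's inequality gives

$$
\langle f,\operatorname{Op}(b)f\rangle\le C/T+O(\varepsilon^{3/4-C\eta}).
$$

For small $\eta$, Eq. (22) becomes $S(v)\le C\ell^2/\log\ell$. Lemma 2 now provides an eigenfunction $u$ of angular momentum $\ell$ with the same bound on $S(u)$ and with $K^2=\varepsilon^{-6}\lambda+o(1)$. This gives the value of $K$ in (20). Theorem 1 gives $\|zu\|^2+K^{-2}\|\partial_zu\|^2\le C/\log\ell$.

For the radial coordinate, note that $\rho^2\le1+Cz^2$ in the cavity and that $\|u/\rho\|^2\le K^2/\ell^2=1+O(\ell^{-2/3})$. Therefore

$$
\int(\rho-1)^2|u|^2\le\int(\rho^2+\rho^{-2}-2)|u|^2\le C/\log\ell.
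$$

Since $|u|$ does not depend on $\varphi$, the limit measure is uniform on the circle. ∎

In summary, the sensitivity of a level to the deformation is equivalent to its localization on an orbit plane, for every level of the families satisfying (2). For almost every shape, the EBK quantum numbers of a stable plane label individual eigenfunctions, whose energies and slopes are given by (12). This holds in particular for almost every $\alpha\in[0.08,0.2]$ at the elongation $c=1.53$ used in Ref. [1]. For $\alpha=h=0$ and almost every $c\in[1.5,2]$, the unstable neck circle carries the full probability of a sequence of eigenfunctions.

Theorems 3 and 4 are asymptotic, and their existence statements do not certify any single prescribed shape. Theorem 4 concerns the gliding limit $\ell/K\to1$. Whether the unstable diameter at fixed $\ell$ can carry a complete scar remains open.

---

[1] M. Brack, M. Sieber, and S. M. Reimann, arXiv:nlin/0009010 (2000).

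[2] M. Brack, J. Damgård, A. S. Jensen, H. C. Pauli, V. M. Strutinsky, and C. Y. Wong, Rev. Mod. Phys. **44**, 320 (1972).

[3] M. Brack, S. M. Reimann, and M. Sieber, Phys. Rev. Lett. **79**, 1817 (1997).

[4] C. Gustafsson, P. Möller, and S. G. Nilsson, Phys. Lett. **34 B**, 349 (1971).

[5] N. R. Cerruti, A. Lakshminarayan, J. H. Lefebvre, and S. Tomsovic, arXiv:nlin/0006007 (2000).

[6] J. V. Ralston, J. Differential Geom. **12**, 87 (1977). Such quasimodes go back to Babich and Lazutkin.

[7] V. I. Arnol'd, Funct. Anal. Appl. **6**, 94 (1972).

[8] A. Hassell, with an appendix by A. Hassell and L. Hillairet, Ann. of Math. **171**, 605 (2010).

[9] Y. Colin de Verdière, arXiv:0902.2095 (2009); see also L. Hillairet, arXiv:0912.1027 (2009).

[10] S. Gomes and A. Hassell, arXiv:1811.11346 (2018).

[11] Z. Li and M. Zworski, arXiv:2609.36501 (2026).

[12] Y. Colin de Verdière and B. Parisse, Comm. Partial Differential Equations **19**, 1535 (1994); Ann. Inst. H. Poincaré Phys. Théor. **61**, 347 (1994).

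[13] F. Faure, S. Nonnenmacher, and S. De Bièvre, Commun. Math. Phys. **239**, 449 (2003).

[14] F. Rellich, Math. Z. **46**, 635 (1940).

[15] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Theorem VII.3.9.

[16] J. B. Keller and S. I. Rubinow, Ann. Phys. (N.Y.) **9**, 24 (1960); for convex bodies of revolution, M. L. Gorodetsky and A. E. Fomin, arXiv:physics/0509226 (2005).

[17] G. Panati, H. Spohn, and S. Teufel, Adv. Theor. Math. Phys. **7**, 145 (2003).

[18] M. Zworski, *Semiclassical Analysis* (AMS, 2012).
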